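\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Crystallographic Phase Retrieval: Recovery Beyond\\ the Square-Root Barrier in Quantum Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
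\maketitle

\begin{abstract}
The phase problem of X-ray crystallography asks for a periodic signal given the magnitudes of its Fourier coefficients, with no masks and no oversampling. For $s$ atoms on a grid of $n$ points, methods based on pairwise differences break down near $s=\sqrt n$, and the observed cost of iterative methods grows exponentially in $s^2/n$. We prove that, for random integer-valued signals on grids of prime side length, the problem beyond this barrier is no harder than factoring integers.

In every fixed dimension $d\ge2$ and for {\em every} sparsity $n^{1/d+\eps}\le s\le(1-\eps)n$, most such signals are uniquely determined by their Fourier magnitudes (up to shift, flip and sign), and can be recovered in polynomial time with a factoring oracle. Recovery therefore takes {\em quantum polynomial time}, and classical time $\exp(O(n^{1/(2d)}\log n))$. In one dimension, all solutions can be found in quantum time $n^{O(n/s)}$, which is polynomial for random binary sequences. The guarantees rest on no unproved hypothesis and tolerate inverse-polynomial relative noise.
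\end{abstract}

\section{Introduction}

A diffraction experiment on a crystal records the magnitudes of the Fourier coefficients of its electron density and loses their phases. Recovering the density from these data is the classical phase problem \cite{patterson,millane}. The prior information is that the density consists of atoms, whose weights come from a short list of integers.

Let $p$ be a prime, let $G=\Z_p^d$ be a periodic grid with $n=p^d$ points, and let $\zeta=e^{2\pi i/p}$. The Fourier transform of a signal $\x=(x_v)_{v\in G}$ is $\hat x(h)=\sum_vx_v\zeta^{h\cdot v}$. The intensities $|\hat x(h)|^2$ form the Fourier transform of the {\em periodic} autocorrelation $\A$ of $\x$. Hence, the problem can be written as
\begin{align}
\label{CPR}
&\textrm{find}\hspace{1.5cm}\x\in\Z^G\\
\nonumber&\textrm{subject to}\hspace{0.7cm}a_l=\sum_{v\in G}x_vx_{v+l}:\quad l\in G.
\end{align}
Two signals are {\em equivalent} if they are related by shifts, the flip $v\mapsto-v$ and a change of sign. Equivalent signals have the same autocorrelation, and recovery is always meant up to equivalence. For binary signals and $d=1$, (\ref{CPR}) is known as the beltway problem, or as bit retrieval \cite{elser}.

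Jaganathan, Oymak and Hassibi \cite{joh} showed that most $O(n^{1/2-\eps})$-sparse signals can be recovered efficiently from their {\em aperiodic} autocorrelation. Their algorithm starts from the largest pairwise distances, and then exploits the zeros of the autocorrelation. Neither resource is available in a crystal with many atoms. A periodic signal has no endpoints, and the autocorrelation has few zeros once the sparsity $s$ exceeds $\sqrt n$. The same threshold appears in practice: on the benchmarks of \cite{elb}, the cost of iterative phasing grows exponentially with $s^2/n$. The basic question is whether any algorithm can provably solve typical instances of (\ref{CPR}) in polynomial time beyond this point.

\subsection{Contributions}

We show that the answer is yes for a computer that can factor integers, and hence for a quantum computer. We analyze a two-stage algorithm, Factor-and-Align Phase Retrieval (FAPR), and prove the following for random signals.
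\begin{enumerate}[(i)]
\item If $d\ge2$ and $n^{1/d+\eps}\le s\le(1-\eps)n$, the solution of (\ref{CPR}) is unique (Theorem \ref{uniquethm}) and FAPR finds it in polynomial time (Theorem \ref{mainthm}). This covers all sparsities from $n^{1/2+\eps}$ to $(1-\eps)n$ in two and three dimensions.
\item If $d=1$, FAPR finds all the solutions of (\ref{CPR}) in time $n^{O(n/s)}$. In particular, bit retrieval at prime lengths can be solved in quantum polynomial time for all but a vanishing fraction of binary sequences.
\item Both guarantees survive random noise of size $\sqrt{n/\log n}$, up to a constant, on each intensity (Theorem \ref{noisethm}).
\end{enumerate}

{\em Remark:} The results are asymptotic, and the polynomials have large degree. They need integer values and a prime side length. We do not obtain a classical polynomial-time algorithm.

\subsection{Related Work}

Theoretical work on the periodic problem has concentrated on uniqueness and stability. Bendory and Edidin \cite{be} formulated a uniqueness conjecture for sparse signals with generic real values, and \cite{es} proves its analogue in a generic basis. Zhang and Zhang \cite{zz} prove generic local stability up to sparsity $n^{1-\eps}$, and quantitative stability up to order $\sqrt n$. These results do not provide algorithms.

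The closest work is that of Howgrave-Graham and Szydlo \cite{hgs}. They solve $\alpha\bar\alpha=\gamma$ in $\Z[\zeta]$ by factoring the norm of $\gamma$ and running the Gentry--Szydlo algorithm \cite{gs} on each candidate for the ideal $(\alpha)$. Lenstra and Silverberg \cite{ls} gave a rigorous and general version of the latter algorithm. Elser \cite{elser} identifies the method of \cite{hgs} as the fastest one for bit retrieval, and estimates its cost by that of the factoring step. {\em The first stage of FAPR is this method.} However, the number of candidates is exponential in the number of prime factors of $\alpha$, and the size of $\alpha$ alone bounds it only by $2^{O(p)}$. To our knowledge, no polynomial bound had been proved for random signals, and no polynomial-time guarantee for (\ref{CPR}) at $s\ge n^{1/2+\eps}$ was known, classical or quantum.

There is a second obstacle when $d\ge2$. Each of the roughly $p^{d-1}$ lines through the origin in frequency space yields its own list of solutions, and there are exponentially many ways to combine them. Our new ingredients are a bound on the number of candidates, a proof that each list contains only the trivial solutions, and an algorithm that aligns the lists.

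The proofs borrow several ideas. Describing two solutions as $AB$ and $A\bar B$ goes back to Rosenblatt and Seymour \cite{rs}, and is also used in \cite{joh}; we do this with ideals. Lattice points are counted with the reverse Minkowski theorem \cite{rsd} and Banaszczyk's Gaussian method \cite{ban}. The alignment uses a finite-field form of the moment conditions of tomography \cite{natterer}. For $d=1$, we combine averaging over primes, as in work on random polynomials \cite{konyagin,bv}, with the comparison to a lazier random walk introduced in \cite{kks}.

\section{Identifiability}

{\em Definition}: Fix a distribution $\nu$ on a finite set of non-zero integers with greatest common divisor $1$. A {\em random signal of sparsity $s$} has independent entries, each of which is $0$ with probability $1-\frac sn$ and is drawn from $\nu$ otherwise.

For example, a point mass at $1$ gives a random subset of $G$, and a distribution on $\{1,6,7,8\}$ models several kinds of atoms. Throughout, $d$, $\nu$ and $\eps>0$ are fixed, all constants may depend on them, and $p$ is sufficiently large.

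\begin{thm}
\label{uniquethm}
Let $\x$ be a random signal of sparsity $s$. With probability $1-O(p^{-1/2})$, every integer signal with the same autocorrelation as $\x$ is equivalent to $\x$, if
\begin{enumerate}[(i)]
\item $d\ge2$
\item $n^{1/d+\eps}\le s\le(1-\eps)n$.
\end{enumerate}
\end{thm}
\begin{proof}
Each $\hat x(h)$ lies in $\Z[\zeta]$. We show by a counting argument that, within this ring, $|\hat x(h)|$ determines $\hat x(h)$ up to conjugation and a root of unity. We then show that these ambiguities can be resolved consistently over all $h$ only in the trivial ways. The details are in Appendix \ref{appB}.
\end{proof}

{\em Remark:} The competing signals need not be sparse or non-negative. Since the values are discrete, the dimension counting of \cite{joh} does not apply.

\section{Factor-and-Align Phase Retrieval (FAPR)}

Let $K=\mathbb Q(\zeta)$ and $\OO=\Z[\zeta]$, and let $\mu=\{\pm\zeta^j\}$ be the group of roots of unity in $K$. We write $\N$ for the norm of an element or an ideal, and $\tau$ for its number of ideal divisors. Ideals are non-zero and integral. The element $\hat a(h)=\hat x(h)\overline{\hat x(h)}$ of $\OO$ can be computed exactly from $\A$. Hence, $\hat x(h)$ belongs to the list
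\begin{equation*}
\LL_h=\{\beta\in\OO:\ \beta\bar\beta=\hat a(h)\}.
\end{equation*}
We also know $S=|\hat x(0)|=(\sum_la_l)^{1/2}$. FAPR first computes the lists and then assembles the signal from them.

\begin{algorithm}
\caption{Factor-and-Align Phase Retrieval (FAPR)}
\label{mainalg}
\textbf{Input:} Periodic autocorrelation $\A$\\
\textbf{Output:} A solution of (\ref{CPR}) if $d\ge2$, all solutions if $d=1$
\begin{enumerate}[(i)]
\item Compute $\LL_h$ for every $h\ne0$ using Algorithm \ref{listalg}
\item If $d\ge2$, run Algorithm \ref{alignalg}. If $d=1$, return every $\x'\in\Z^G$ with $\hat x'(0)=\pm S$ and $\hat x'(1)\in\LL_1$
\end{enumerate}
\end{algorithm}

\begin{thm}
\label{mainthm}
Let $\x$ be a random signal of sparsity $s\le(1-\eps)n$, and give FAPR an oracle for factoring integers.
\begin{enumerate}[(i)]
\item If $d\ge2$ and $s\ge n^{1/d+\eps}$, then with probability $1-O(p^{-1/2})$, FAPR returns a signal equivalent to $\x$ in time $n^{O(1)}$.
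\item If $d=1$ and $s\ge n^\eps$, then with probability $1-O(1/\log n)$, FAPR returns the set of all solutions of (\ref{CPR}) in time $n^{O(n/s)}$.
\end{enumerate}
The probabilities are over $\x$, and the times are expectations over the coins of the algorithm. The oracle is called on fewer than $n$ integers, each of $O(p\log p)$ bits.
\end{thm}
\begin{proof}
By (\ref{nonzero}) below, all $\hat x(h)$ are non-zero with the required probability. By Lemma \ref{listlem}, the first stage then takes time $n^{O(1)}\sum_{h\ne0}\tau(\hat x(h))$. In case (i), Theorem \ref{divthm}(i) and Markov's inequality bound this by $n^{O(1)}$ with probability $1-1/p$, and Theorem \ref{alignthm} handles the second stage.

In case (ii), the $\hat x(h)$ with $h\ne0$ are Galois conjugates, so Theorem \ref{divthm}(ii) bounds all the terms at once. For the same reason, an integer signal $\x'$ solves (\ref{CPR}) exactly when $\hat x'(0)=\pm S$ and $\hat x'(1)\in\LL_1$. The value $\hat x'(1)$ gives $\x'$ up to adding a constant, and $\hat x'(0)$ gives the constant.
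\end{proof}

\begin{cor}
Without an oracle, the guarantees of Theorem \ref{mainthm} hold on a quantum computer. On a classical computer, they hold with the time bound $\exp(O(n^{1/(2d)}\log n))$, provided that $s\ge\sqrt n$ in case (ii).
\end{cor}
\begin{proof}
An integer $M$ can be factored in quantum time $(\log M)^{O(1)}$ \cite{shor}, and in expected classical time $\exp(O(\sqrt{\log M\log\log M}))$ \cite{lp}.
\end{proof}

\subsection{Recovery at a Single Frequency}

We use \cite[Theorem 1.3]{ls}, specialized to $\OO$: there is a deterministic polynomial-time algorithm which, given an ideal $\fa$ and a totally positive $\gamma$ with $\fa\bar\fa=(\gamma)$, decides whether $\fa$ has a generator $\beta$ with $\beta\bar\beta=\gamma$, and finds one if so. The time is polynomial in $p$ and in the size of $\fa$ and $\gamma$.

\begin{algorithm}
\caption{Solving one norm equation \cite{hgs}}
\label{listalg}
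\textbf{Input:} $\gamma=\hat a(h)\ne0$\qquad\textbf{Output:} $\LL_h$
\begin{enumerate}[1.]
\item Factor the integer $\N\gamma$, and then the ideal $(\gamma)$
\item List all ideals $\fa$ with $\fa\bar\fa=(\gamma)$
\item Run the algorithm of \cite{ls} on each pair $(\fa,\gamma)$
\item Return the union of $\mu\beta$ over the generators $\beta$ found
\end{enumerate}
\end{algorithm}

\begin{lem}
\label{listlem}
If $\alpha=\hat x(h)\ne0$, Algorithm \ref{listalg} returns $\LL_h$ in expected time $\tau(\alpha)n^{O(1)}$, with one oracle call.
\end{lem}
\begin{proof}
Every conjugate of $\alpha$ has modulus $O(n)$, so $\N\gamma$ has $O(p\log p)$ bits. The prime ideals above a prime $q\mid\N\gamma$ are found by factoring the cyclotomic polynomial modulo $q$. This and the computation of their exponents take expected polynomial time \cite{cohen}. Suppose that $\fp\ne\bar\fp$ occur in $(\alpha)$ with exponents $e,e'$. Then their exponents in $\fa$ can be chosen in $e+e'+1\le(e+1)(e'+1)$ ways. The exponent of a prime $\fp=\bar\fp$ is forced. So step 2 lists at most $\tau(\alpha)$ ideals. Finally, two elements of $\LL_h$ that generate the same ideal differ by a unit whose conjugates all have modulus $1$. By Kronecker's theorem, this unit lies in $\mu$.
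\end{proof}

For example, let $n=p=7$ and let $\x$ be the indicator of $\{0,1,3\}$. Then $\alpha=1+\zeta+\zeta^3$ and $\gamma=2$. The ideal $(2)$ is a product of two conjugate primes, so there are two candidates, and $\LL_1=\mu\alpha\cup\mu\bar\alpha$. The next theorem shows that the number of candidates is typically small.

\begin{thm}
\label{divthm}
Let $\x$ be a random signal of sparsity $s\le(1-\eps)n$, let $h\ne0$, and let $\alpha=\hat x(h)$.
\begin{enumerate}[(i)]
\item If $s\ge n^{1/d+\eps}$, then $\E[\tau(\alpha)1_{\alpha\ne0}]\le n^{O(1)}$.
\item If $d=1$ and $s\ge n^\eps$, then $\alpha\neq0$ and $\tau(\alpha)\le n^{O(n/s)}$ with probability $1-O(1/\log n)$.
\end{enumerate}
\end{thm}
\begin{proof}
We control the probability that an ideal divides $\alpha$ for ideals of exponentially large norm. There is room in $\alpha$ for only a few primes beyond this range. See Appendix \ref{appC}.
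\end{proof}

\subsection{Alignment of the Frequencies}

Knowing $\hat x(h)$ up to conjugation and $\mu$ amounts to knowing a one-dimensional projection of $\x$ up to its own shift, flip and sign. We remove these ambiguities using moments modulo $p$. For $\beta=\sum_{j=0}^{p-1}b_j\zeta^j$ with $b_j\in\Z$, define
\begin{equation*}
m_i(\beta)=\sum_jb_jj^i\bmod p,\qquad0\le i\le p-2,
\end{equation*}
where $0^0=1$. The $b_j$ are unique up to adding a common constant, and $\sum_jj^i\equiv0$ in this range, so $m_i$ is well defined. We have
\begin{equation}
\label{momrules}
\begin{gathered}
m_i(\bar\beta)=(-1)^im_i(\beta),\qquad m_0(\zeta^j\beta)=m_0(\beta),\\
m_1(\zeta^j\beta)=m_1(\beta)+jm_0(\beta).
\end{gathered}
\end{equation}
Thus $m_0$ can fix the sign, $m_1$ the shift, and the higher odd moments the flip. Different frequencies are tied together because
\begin{equation}
\label{forms}
m_i(\hat x(h))=\sum_vx_v(h\cdot v)^i
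\end{equation}
is a form (a homogeneous polynomial) of degree $i$ in $h$. Let $J=2d+6$ and $\mathbf m=(m_3,m_5,\dots,m_{J-1})$.

\begin{algorithm}
\caption{Alignment}
\label{alignalg}
\textbf{Input:} $S$ and the lists $\LL_h$\qquad\textbf{Output:} A solution of (\ref{CPR})
\begin{enumerate}[1.]
\item For $h\ne0$, let $\LL'_h=\{\beta\in\LL_h:m_0(\beta)=S,\ m_1(\beta)=0\}$
\item By exhaustive search, find a tuple $\mathbf P=(P_3,P_5,\dots,P_{J-1})$, where $P_i$ is a form of degree $i$ over $\mathbb F_p$ (possibly zero), such that for every $h\ne0$ some $\beta_h\in\LL'_h$ has $\mathbf m(\beta_h)=\mathbf P(h)$
\item Set $\beta_0=S$ and return the inverse Fourier transform of $(\beta_h)$
\end{enumerate}
\end{algorithm}

In the example above, step 1 keeps $\zeta+\zeta^2+\zeta^4$ and its conjugate. Their third moments, $3$ and $-3$, tell them apart.

\begin{thm}
\label{alignthm}
Under the conditions of Theorem \ref{uniquethm}, Algorithm \ref{alignalg} returns a signal equivalent to $\x$ in time $n^{O(1)}$, with probability $1-O(p^{-1/2})$.
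\end{thm}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\section{Stability}

Suppose that the measurements are $I_h=|\hat x(h)|^2+z_h$ for $h\in G$, with real noise $z_h$. FAPR needs the exact autocorrelation. Since this consists of integers, we estimate $a_l$ by rounding $\frac1n\sum_hI_h\cos(2\pi h\cdot l/p)$.

\begin{thm}
\label{noisethm}
With this rounding step, Theorem \ref{mainthm} holds with an additional failure probability of at most $2/n$, if either
\begin{enumerate}[(i)]
\item $\frac1n\sum_h|z_h|<\frac12$, or
\item the $z_h$ are independent and $\E e^{tz_h}\le e^{\eta^2t^2/2}$ for all real $t$, where $\eta^2\le n/(16\log n)$.
\end{enumerate}
\end{thm}
\begin{proof}
The error before rounding is $\frac1n\sum_hz_h\cos(2\pi h\cdot l/p)$. In case (i) its modulus is below $\frac12$. In case (ii) its modulus reaches $\frac12$ with probability at most $2e^{-n/(8\eta^2)}\le2n^{-2}$, and we take a union bound over $l$.
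\end{proof}

The mean intensity at $h\ne0$ is of order $s$. At $s=n^{1/2+\eps}$, for instance, the admissible relative noise is $n^{-\eps-o(1)}$.

\section{Conclusions}

For random integer signals on prime grids of dimension at least two, the phase problem above the square-root barrier has a unique solution and reduces to integer factoring in polynomial time. In one dimension, finding all solutions reduces to factoring at every fixed density. If these instances are hard for classical computers, then so is factoring.

We leave three questions open. The first is whether the oracle can be removed. The second is whether the first stage remains polynomial when $d=1$ and $s=o(n)$. The third is how to treat composite side lengths, real values, and noise above the rounding threshold.

\appendices

\section{Preliminaries}
\label{appA}

Let $r=p-1$, $\lambda=1-\zeta$ and $K^+=K\cap\R$. The conjugates of $\beta\in K$ are $\beta^{(1)},\dots,\beta^{(r)}$, and they commute with complex conjugation. The letters $c,C$ denote positive constants. We write
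\begin{equation*}
X\preceq Y\quad\textrm{if}\quad X\le(\log p)^{Cp}\,Y.
\end{equation*}
The hidden factor is $p^{o(r)}$.

\subsection{Ideals}

We have $(p)=(\lambda)^r$ and $\N\lambda=p$. The norm of any other prime ideal is a prime power congruent to $1$ modulo $p$, and at most $r$ prime ideals share a norm \cite{washington}. So an ideal $\fa$ has at most $\log\N\fa/\log p$ prime factors, counted with multiplicity. In particular,
\begin{equation}
\label{crude}
\tau(\fa)\le2^{O(p)}\preceq1\quad\textrm{if}\quad\N\fa\le p^{O(p)}.
\end{equation}
We also need that, for every constant $C$,
\begin{equation}
\label{mertens}
\sum_{\N\fp\le p^{Cp}}\frac1{\N\fp}=O(\log p).
\end{equation}
Indeed, the norms up to $p^4$ contribute at most $\frac1p+r\sum_{i\le p^3}\frac1{ip}$. The proper prime powers above $p^4$ contribute $O(r/p^2)$. By the Brun--Titchmarsh inequality \cite{mv}, at most $2y/(r\log(y/p))$ primes up to $y>p$ are congruent to $1$ modulo $p$. By partial summation, the primes above $p^4$ therefore contribute $O(\log\log p^{Cp})=O(\log p)$.

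\subsection{The Distribution of a Fourier Coefficient}

For a real vector $t$, let $|t|_\T$ be its Euclidean distance to the nearest integer vector. Let $\rho=s/n\le1-\eps$, and let $x_v'$ be an independent copy of $x_v$. For $t\in\R$, keeping only the outcomes in which exactly one of $x_v,x'_v$ is zero gives
\begin{align*}
|\E e^{2\pi itx_v}|^2&=1-\E[1-\cos2\pi t(x_v-x_v')]\\
&\le1-16\rho(1-\rho)\textstyle\sum_b\nu(b)|bt|_\T^2.
\end{align*}
The values $b$ have greatest common divisor $1$, so $|t|_\T\le C\max_b|bt|_\T$. Hence $|\E e^{2\pi itx_v}|\le e^{-c\rho|t|_\T^2}$. Fourier inversion modulo $p$ now gives
\begin{equation}
\label{nonzero}
\Pr\{p\mid\hat x(0)\}\le\frac1p\sum_{j=0}^{p-1}e^{-cs|j/p|_\T^2}=O\Big(\frac1p+\frac1{\sqrt s}\Big).
\end{equation}
Since $\hat x(h)\equiv\hat x(0)$ modulo $\lambda$, outside this event no $\hat x(h)$ is divisible by $\lambda$, and none is zero.

Fix $h\ne0$. Then $\alpha=\hat x(h)=\sum_jy_j\zeta^j$, where the $y_j=\sum_{h\cdot v=j}x_v$ are i.i.d.\ sums of $n/p$ entries. With $\sigma^2=s/p$,
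\begin{equation}
\label{charfn}
|\E e^{2\pi i\,t\cdot y}|\le e^{-c\sigma^2|t|_\T^2}\qquad(t\in\R^p).
\end{equation}
If $s\ge n^{1/d+\eps}$, then $p^{\eps/2}\le\sigma\le p^d$.

\subsection{Ideals as Lattices}

Identify $\sum_jb_j\zeta^j$ with the orthogonal projection of $(b_j)\in\R^p$ onto the hyperplane $V$ of vectors with sum zero. Then $V=K\otimes\R$ and $\|\beta\|^2=\frac1p\sum_j|\beta^{(j)}|^2$. Multiplication by $\zeta$ is an isometry. The dual lattice $\OO^*=V\cap\Z^p$ has index $p$ in $\OO$, and $\det\fa=p^{-1/2}\N\fa$.

For a lattice $\Lambda$, let $\Theta_\Lambda(R)=\sum_{\xi\in\Lambda}e^{-\pi\|\xi\|^2/R^2}$. Put $\ell=10(\log r+2)$. The reverse Minkowski theorem \cite{rsd} states that if every sublattice of a rank $r$ lattice $\Lambda$ has determinant at least $1$, then $\Theta_\Lambda(1/\ell)\le\frac32$.

\begin{lem}
\label{theta}
Let $\Lambda\subset V$ be a lattice of rank $r$ with $\zeta\Lambda=\Lambda$ and $\det\Lambda=\delta^r$. Then $\Theta_\Lambda(R)\le\frac32\max(1,\ell R/\delta)^r$ for all $R>0$.
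\end{lem}
\begin{proof}
We use the standard fact that symmetry forces semistability. Let $\delta_0$ be the minimum of $(\det\Lambda')^{1/\mathrm{rank}\,\Lambda'}$ over non-zero sublattices. If $\Lambda_1$ and $\Lambda_2$ attain it, then so does $\Lambda_1+\Lambda_2$, because \cite{grayson}
\begin{equation*}
\det(\Lambda_1+\Lambda_2)\det(\Lambda_1\cap\Lambda_2)\le\det\Lambda_1\det\Lambda_2.
\end{equation*}
Hence $\sum_j\zeta^j\Lambda_1$ attains it. This sublattice is invariant under $\zeta$, so it has rank $r$ by the irreducibility of the cyclotomic polynomial. Thus $\delta_0=\delta$, and $\Theta_\Lambda(\delta/\ell)\le\frac32$. Finally, $\Theta_\Lambda(R)$ increases with $R$, while $R^{-r}\Theta_\Lambda(R)$ decreases by Poisson summation.
\end{proof}

\begin{lem}
\label{lattice}
Let $\fa$ be an ideal, and let $B(R)$ be the ball of radius $R\sqrt p$ about $0$ in $V$.
\begin{enumerate}[(i)]
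\item $|\fa\cap B(R)|\preceq\max(1,R^r/\N\fa)$.
\item For non-zero $\kappa\in K$, $|\fa\cap\kappa K^+\cap B(R)|\preceq\max(1,R^r/\N\fa)^{1/2}$.
\item For each $z\in V$ there is a $\beta\in\fa$ such that $|\beta^{(j)}-z^{(j)}|\le\sqrt p\,(\N\fa)^{1/r}\log^2p$ for all $j$.
\item For each $\beta\in\OO$, the coefficient $\alpha=\hat x(h)$ satisfies
\begin{equation*}
\Pr\{\alpha\in\beta+\fa\}\le\frac{2p}{\N\fa}+\Big(\frac{C\log p}\sigma\Big)^r.
\end{equation*}
In particular, $\Pr\{\alpha=\beta\}\preceq\sigma^{-r}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The count is at most $e^{\pi p}\Theta_\fa(R)$, and Lemma \ref{theta} applies.

(ii) As $1$ and $\zeta$ are independent over $K^+$, the map $(\xi,\xi')\mapsto\xi+\zeta\xi'$ sends pairs from this set injectively into $\fa\cap B(2R)$.

(iii) Let $R=\ell(\det\fa)^{1/r}$, so that $\Theta_{\fa^*}(1/R)\le\frac32$. By Poisson summation, $F(z)=\sum_{\beta\in\fa}e^{-\pi\|\beta-z\|^2/R^2}$ always lies between $\frac12$ and $\frac32$ times $R^r/\det\fa$. Draw $\beta$ with probability proportional to its term in $F(z)$. Completing the square gives, for $t\in V$,
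\begin{equation*}
\E e^{t\cdot(\beta-z)}=e^{\frac{R^2\|t\|^2}{4\pi}}\,\frac{F(z+\frac{R^2}{2\pi}t)}{F(z)}\le3e^{\frac{R^2\|t\|^2}{4\pi}}.
\end{equation*}
The real and imaginary parts of $\beta^{(j)}-z^{(j)}$ are inner products of $\beta-z$ with vectors of length at most $\sqrt p$. Each therefore exceeds half the stated bound in modulus with probability at most $6e^{-c\log^2p}$. A union bound shows that a suitable $\beta$ exists.

(iv) By Fourier inversion on $\OO/\fa$ and (\ref{charfn}), the probability is at most $(\N\fa)^{-1}\sum_{t\in\fa^*/\OO^*}e^{-c\sigma^2|t|_\T^2}$. From a representative $t$ of each class, subtract the projection of a nearest integer vector. The result lies in $\Lambda=\fa^*+\OO$ and has length at most $|t|_\T$. Since $[\OO:\OO^*]=p$, each point of $\Lambda$ arises at most $p$ times, and $\det\Lambda\ge p^{-1}\det\fa^*=p^{-1/2}/\N\fa$. So the probability is at most $p\,\Theta_\Lambda(C/\sigma)/\N\fa$, and Lemma \ref{theta} gives the bound. The last assertion follows by letting $\N\fa\to\infty$.
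\end{proof}

\section{Proofs of Theorems \ref{uniquethm} and \ref{alignthm}}
\label{appB}

Call an ideal $\fc$ {\em self-conjugate} if $\bar\fc=\fc$. Call $\fb$ {\em reversible} if $\bar\fb=u\fb$ for some $u\in K$ with $u\bar u=1$. Products of reversible ideals are reversible.

A non-trivial element of $\LL_h$ will split $(\alpha)$ into two reversible ideals. Lemma \ref{selfconj} counts elements with a large self-conjugate divisor, and Lemma \ref{reversible} deduces that reversible ideals are rare. Lemma \ref{single} uses both to exclude such a splitting. Lemma \ref{alignlem} analyzes the alignment.

\begin{lem}
\label{selfconj}
Let $1\le R\le p^{O(1)}$ and $X\ge1$. The number of non-zero $w\in\OO\cap B(R)$ that have a self-conjugate divisor of norm at least $X$ is
\begin{equation*}
\preceq R^{r/2}\max(1,R^r/X)^{1/2}.
\end{equation*}
\end{lem}
\begin{proof}
Such a divisor $\fc$ contains both $w+\bar w\in K^+$ and $w-\bar w\in(\zeta-\bar\zeta)K^+$. These two elements lie in $B(2R)$ and determine $w$, and one of them is non-zero. By Lemma \ref{lattice}(ii) with $\fa=\OO$, there are $\preceq R^{r/2}$ choices for the non-zero one. By (\ref{crude}), there are then $\preceq1$ choices for its divisor $\fc$. By Lemma \ref{lattice}(ii) with $\fa=\fc$, there are $\preceq\max(1,R^r/X)^{1/2}$ choices for the other element.
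\end{proof}

\begin{lem}
\label{reversible}
Let $\RR(D)$ be the number of reversible ideals of norm at most $D$.
\begin{enumerate}[(i)]
\item If $1\le D\le p^{O(p)}$, then $\RR(D)\preceq D^{1/2}+Dp^{-r/4}$.
\item If $5^{r/12}\le D\le p^{r/2}$, then $\RR(D)\le D^{2/3}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\bar\fb=u\fb$ with $u\bar u=1$ and $\N\fb\le D$. The map $\iota(z)=\overline{uz}$ is an involution of $V$ that preserves $\fb$. It acts on each complex coordinate $z^{(j)}$ as a reflection. Put $T=\sqrt p\,D^{1/r}\log^2p$, and choose $z\in V$ with $\iota(z)=z$ and $|z^{(j)}|=2T$ for all $j$. Take $\beta\in\fb$ from Lemma \ref{lattice}(iii), and let $w=\beta+\iota(\beta)\in\fb$. Then $|w^{(j)}-2z^{(j)}|\le2T$, so
\begin{equation*}
\bar w=uw\quad\textrm{and}\quad2T\le|w^{(j)}|\le6T\ \textrm{ for all }j.
\end{equation*}
Write $(w)=\fb\fc$. Conjugating gives $\bar\fb\bar\fc=u\fb\fc=\bar\fb\fc$, so $\fc$ is self-conjugate. Also $\N\fc\ge T^r/D\ge p^{r/2}$. Lemma \ref{selfconj}, with $R=6D^{1/r}\log^2p$ and $X=p^{r/2}$, shows that the number of possible $w$ is $\preceq D^{1/2}+Dp^{-r/4}$. By (\ref{crude}), each $w$ has $\preceq1$ divisors $\fb$.

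(ii) We remove the hidden factor in (i) by taking powers. Let $m$ be the largest integer with $D^m\le p^{r/2}$. Then $1\le m=O(\log p)$ and $D^m\ge p^{r/4}$. An ideal of norm at most $p^{r/2}$ has at most $r/2$ prime factors, so it is an ordered product of $m$ ideals in at most $m^{r/2}\preceq1$ ways. Together with (i), this gives
\begin{equation*}
\RR(D)^m\preceq\RR(D^m)\preceq D^{m/2}.
\end{equation*}
The hidden factor is less than $p^{r/24}\le D^{m/6}$ for large $p$. Hence $\RR(D)^m\le D^{2m/3}$.
\end{proof}

We will use the theorem of Amoroso and Dvornicich \cite{ad}: a non-zero element of an abelian number field that is not a root of unity has absolute logarithmic height at least $(\log5)/12$. If $u\in K$ and $u\bar u=1$, all conjugates of $u$ have modulus $1$, and its height is $\frac1r$ times the logarithm of the norm of its denominator ideal. So this denominator has norm at least $5^{r/12}$ unless $u\in\mu$.

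\begin{lem}[Single Frequency]
\label{single}
Let $s\ge n^{1/d+\eps}$, $h\ne0$ and $\alpha=\hat x(h)$. Then $\LL_h=\mu\alpha\cup\mu\bar\alpha$ with probability at least $1-e^{-c\log^2p}$.
\end{lem}
\begin{proof}
The element $\alpha$ is the projection of $y-\E y$. By Bernstein's inequality for each $y_j$, we may assume that $\alpha\in B(\sigma\log p)$. The claim is trivial if $\alpha=0$.

Suppose that $\beta\in\LL_h$ is not in $\mu\alpha\cup\mu\bar\alpha$, and put $u=\beta/\alpha$. Let $\fa$ be the ideal generated by $\alpha$ and $\beta$. Write $(\alpha)=\fa\fb$ and $(\beta)=\fa\fb'$, where $\fb$ and $\fb'$ are coprime. Since $\fb\bar\fb=\fb'\bar\fb'$, the ideal $\fb'$ divides $\bar\fb$ and has the same norm. Hence
\begin{equation*}
(\alpha)=\fa\fb,\qquad(\beta)=\fa\bar\fb.
\end{equation*}
It follows that $\bar\fb=u\fb$ and $\bar\fa=(\bar\beta/\alpha)\fa$, so both ideals are reversible. The denominators of $u$ and $\bar\beta/\alpha$ divide $\fb$ and $\fa$ respectively, and neither element lies in $\mu$. Therefore $\N\fa,\N\fb\ge5^{r/12}$.

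{\bf Case I}: one of $\fa,\fb$ has norm at most $\sigma^r$.

We sum the bound of Lemma \ref{lattice}(iv) over all reversible ideals with norm in $[5^{r/12},\sigma^r]$. By Lemma \ref{reversible}(i), the second terms add up to
\begin{equation*}
\preceq\RR(\sigma^r)\sigma^{-r}\preceq\sigma^{-r/2}+p^{-r/4}.
\end{equation*}
For the first terms, cover the range by $O(p\log p)$ intervals $(D/2,D]$ with $D\ge5^{r/12}$. Each contributes at most $4p\RR(D)/D$. This is at most $4p\,5^{-r/36}$, by Lemma \ref{reversible}(ii) if $D\le p^{r/2}$ and by Lemma \ref{reversible}(i) otherwise. So this case has probability at most $e^{-cp}$.

{\bf Case II}: $\N\fa,\N\fb>\sigma^r$.

We first find $\omega\in\mu$ with $\N(1+\omega u)\ge e^{-r}$. For fixed $j$, the $2p$ points $(\omega u)^{(j)}$ are equally spaced on the unit circle. Discard one $\omega$ whose point is closest to $-1$. Among the other points, the $i$-th closest is at distance at least $i/p$ from $-1$. So, for this $j$, the sum of $\max(0,-\log|1+(\omega u)^{(j)}|)$ over the other $\omega$ is at most $\sum_{i\le p}\log(p/i)\le p$. At least $p$ elements $\omega$ are discarded for no $j$. Summing over $j$ and averaging over these elements gives the required $\omega$.

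Let $w=\alpha+\omega\beta$. It is a non-zero element of $\fa\cap B(2\sigma\log p)$, and $(w)=\fa\fc$ for the integral ideal $\fc=(1+\omega u)\fb$. This ideal has norm at least $(\sigma/e)^r$, and it is self-conjugate:
\begin{equation*}
\bar\fc=(1+\bar\omega\bar u)u\fb=(u+\bar\omega)\fb=\fc.
\end{equation*}
We now count the possible values of $\alpha$. By Lemma \ref{selfconj}, there are $\preceq\sigma^{r/2}$ choices for $w$. By (\ref{crude}), there are then $\preceq1$ choices for its divisor $\fa$. Since $\N\fa>\sigma^r$, Lemma \ref{lattice}(i) leaves $\preceq1$ choices for $\alpha\in\fa\cap B(\sigma\log p)$. Each value has probability $\preceq\sigma^{-r}$. So this case has probability $\preceq\sigma^{-r/2}$, which is less than $e^{-p}$ because $\sigma\ge p^{\eps/2}$.
\end{proof}

\begin{lem}[Alignment]
\label{alignlem}
Let $p>2J$. Algorithm \ref{alignalg} returns a signal equivalent to $\x\in\Z^G$ whenever the following hold:
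\begin{enumerate}[(a)]
\item $p\nmid S$
\item $\LL_h=\mu\hat x(h)\cup\mu\overline{\hat x(h)}$ for all $h\ne0$
\item for all $h\ne0$, no $\beta\in\LL_h$ has $m_1(\beta)=0$ and $\mathbf m(\beta)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
After a change of sign, $\hat x(0)=S$. Shifting $\x$ by $l$ adds $Sl$ to $\sum_vx_vv\in G$. By (a), we may therefore assume that $\sum_vx_vv=0$. Then $m_0(\hat x(h))=S$ and $m_1(\hat x(h))=0$ for all $h$. By (a), (b) and (\ref{momrules}), we get $\LL'_h=\{\hat x(h),\overline{\hat x(h)}\}$.

By (\ref{forms}), $\mathbf M(h)=\mathbf m(\hat x(h))$ is a tuple of forms $M_i$ that passes the test in step 2. By (c), $\mathbf M(h)\ne0$ for $h\ne0$. If $\mathbf P$ also passes, then $\mathbf P(h)=\pm\mathbf M(h)$ at each $h$. Hence $P_iP_j=M_iM_j$ as functions on $\mathbb F_p^d$, and so as polynomials, since the degrees are less than $p$. Choose $i$ with $M_i\ne0$. The polynomial ring is a domain, so $P_i=\pm M_i$, and cancelling $M_i$ gives $\mathbf P=\pm\mathbf M$ with a single sign. Since $\mathbf M(h)\ne-\mathbf M(h)$, either $\beta_h=\hat x(h)$ for all $h$ or $\beta_h=\overline{\hat x(h)}$ for all $h$. The output is $\x$ or its flip.
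\end{proof}

It remains to check (a)--(c) for a random signal. By (\ref{nonzero}), (a) fails with probability $O(p^{-1/2})$. By Lemma \ref{single}, (b) fails with probability at most $ne^{-c\log^2p}$. For (c), expand
\begin{equation*}
\sum_jb_j\zeta^j=\sum_i(-\lambda)^i\sum_jb_j\binom ji.
\end{equation*}
Since $p\in(\lambda^J)$, the moments $m_0,\dots,m_{J-1}$ determine an element of $\OO$ modulo $\lambda^J$. So the elements whose odd moments below $J$ vanish lie in at most $p^{J/2}$ residue classes, and they form a set closed under conjugation. If (b) holds and (c) fails at $h$, then $\hat x(h)$ lies in one of at most $2p\cdot p^{J/2}$ fixed classes. By Lemma \ref{lattice}(iv), each class has probability at most $3p^{1-J}$. The sum over all classes and all $h$ is at most $6p^{d+2-J/2}=6/p$.

Under (b), each list has at most $4p$ elements. The tuples in step 2 have a bounded number of coefficients, so there are $p^{O(1)}$ of them. This proves Theorem \ref{alignthm}.

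Now let $\x'$ be any integer signal with the same autocorrelation as $\x$. Then $\hat x'(h)\in\LL_h$, so $\x'$ satisfies (a)--(c) whenever $\x$ does. Algorithm \ref{alignalg} receives the same input for both signals, and by Lemma \ref{alignlem} its output is equivalent to each of them. This proves Theorem \ref{uniquethm}.

\section{Proof of Theorem \ref{divthm}}
\label{appC}

\subsection{Part (i)}

We use Landreau's method \cite{landreau} of bounding $\tau$ through small divisors. Let $Q=\sigma^{r/2}$. By Lemma \ref{lattice}(iv), $\Pr\{\alpha\in\fa\}\le3p/\N\fa$ whenever $\N\fa\le Q$.

Suppose $\alpha\ne0$. Starting from the prime factorization of $(\alpha)$, merge two factors of norm at most $Q^{1/2}$ for as long as possible. In the end, every factor is prime or has norm at most $Q$, and all but at most one have norm above $Q^{1/2}$. Since $\N\alpha\le(Cn)^r\le Q^{O(1)}$, the number of factors is at most a constant $m$. As $\tau$ is submultiplicative,
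\begin{equation*}
\tau(\alpha)\le2^m\sum_{\fa\ni\alpha,\ \N\fa\le Q}\tau(\fa)^m.
\end{equation*}
Taking expectations and using (\ref{mertens}), we obtain
\begin{equation*}
\E[\tau(\alpha)1_{\alpha\ne0}]\le2^m\,3p\prod_{\N\fp\le Q}\sum_{e\ge0}\frac{(e+1)^m}{(\N\fp)^e}\le p^{O(1)}.
\end{equation*}

\subsection{Part (ii)}

Here $n=p$ and $\sigma^2=\rho<1$, so Lemma \ref{lattice}(iv) gives no information. We show instead that an ideal $\fq$ divides $\alpha$ with probability close to $1/\N\fq$ on average over $\fq$. Lemma \ref{growth} shows that the characters of $\OO/\fq$ that are close to trivial are far outnumbered by slightly more distant ones. Lemma \ref{average} uses this to compare $\alpha$ with a sparser random element, for which a crude bound is enough.

For an ideal $\fq$ coprime to $\lambda$, let $H\subset(\R/\Z)^p$ be the annihilator of the kernel of the map $\Z^p\to\OO/\fq$ given by $b\mapsto\sum_jb_j\zeta^j$. This group has order $\N\fq$ and is invariant under cyclic shifts. For any random $b\in\Z^p$,
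\begin{equation}
\label{inversion}
\Pr\Big\{\sum_jb_j\zeta^j\in\fq\Big\}=\frac1{\N\fq}\sum_{t\in H}\E e^{2\pi i\,t\cdot b}.
\end{equation}
The all-ones vector is in the kernel, so a constant vector in $H$ has order dividing $p$. As $p\nmid\N\fq$, the only constant vector in $H$ is $0$. Let $A(L)=\{t\in H:|t|_\T^2\le L\}$, and note that $A(L)+A(L)\subseteq A(4L)$.

\begin{lem}
\label{growth}
If $1\le L\le p/128$ and $A(L)\ne\{0\}$, then $|A(4L)|\ge\frac p{512L}|A(L)|$.
\end{lem}
\begin{proof}
{\bf Case I}: some element of $A(L)$ has a coordinate at distance at least $\frac14$ from $\Z$.

Shifting it, we obtain for each $j$ an element $\xi^j\in A(L)$ whose $j$-th coordinate has this property. Each $t\in A(L)$ has $|t_j|_\T\le\frac18$ for at least $p-64L\ge p/2$ indices $j$. For each such pair $(t,j)$, the element $t'=t+\xi^j\in A(4L)$ has $|t'_j|_\T\ge\frac18$. A given $t'\in A(4L)$ has at most $256L$ indices with this property, and $(t',j)$ determines $t$. Hence $\frac p2|A(L)|\le256L\,|A(4L)|$.

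{\bf Case II}: there is no such element.

Then $A(L)$ lifts to a set $A$ of rational vectors in $(-\frac14,\frac14)^p$, and $A+A$ maps injectively into $A(4L)$. The set $A$ contains $0$ and all shifts of a non-constant rational vector. The image of this vector in $K$ is non-zero, so the images of its shifts span $K$ over $\mathbb Q$. Hence $A$ has affine dimension $k\ge p-1$. Freiman's lemma \cite[Lemma 5.13]{tv} states that $|A+A|\ge(k+1)|A|-\binom{k+1}2$. Since $|A|>k$, this is at least $\frac p2|A|$.
\end{proof}

\begin{lem}
\label{average}
There is a constant $c_0>0$ such that the following holds with $Q=e^{c_0s}$. Let $\mathcal P$ be the set of prime ideals other than $(\lambda)$ of norm at most $Q$. Let $\mathcal Q$ consist of the members of $\mathcal P$ and their pairwise products, including squares. Then
\begin{equation*}
\sum_{\fq\in\mathcal Q}\Big|\Pr\{\alpha\in\fq\}-\frac1{\N\fq}\Big|=O(p^{-3}).
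\end{equation*}
\end{lem}
\begin{proof}
Let $\theta=c\rho$, where $c\le1$ is the constant in (\ref{charfn}). Set
\begin{equation*}
L=\frac{10\log p}\theta,\qquad m=\Big\lceil\frac{12}\eps\Big\rceil,\qquad\theta_0=\frac\theta{10\cdot4^m}.
\end{equation*}
Fix $\fq$ coprime to $\lambda$, and let $Z=\sum_{t\in H}e^{-\theta_0|t|_\T^2}$. Since $\theta_04^mL=\log p$, we have $|A(4^mL)|\le pZ$. Since $s\ge p^\eps$, we have $p/(512\cdot4^mL)\ge p^{\eps/2}$. Applying Lemma \ref{growth} $m$ times shows that either $A(L)=\{0\}$ or
\begin{equation*}
|A(L)|\le p^{-6}|A(4^mL)|\le p^{-5}Z.
\end{equation*}
For $t\notin A(L)$, we have $e^{-\theta|t|_\T^2}\le p^{-5}e^{-\theta_0|t|_\T^2}$. By (\ref{charfn}) and (\ref{inversion}), it follows that
\begin{equation}
\label{compare}
\Big|\Pr\{\alpha\in\fq\}-\frac1{\N\fq}\Big|\le\frac{2Z}{p^5\,\N\fq}.
\end{equation}

Let $\rho_0=\theta_0/(4\pi^2)$. Let $\alpha'=\sum_jb_j\zeta^j$, where the $b_j$ are independent, equal to $\pm1$ with probability $\rho_0/2$ each, and zero otherwise. Their characteristic function satisfies
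\begin{equation*}
1-\rho_0(1-\cos2\pi t)\ge e^{-2\rho_0(1-\cos2\pi t)}\ge e^{-\theta_0|t|_\T^2}.
\end{equation*}
So (\ref{inversion}) gives $Z/\N\fq\le\Pr\{\alpha'\in\fq\}$.

Take $Q=e^{\rho_0p/2}$, which has the form $e^{c_0s}$. Then $|\mathcal P|\le rQ/p\le Q$ and $|\mathcal Q|\le2Q^2$. The element $\alpha'$ vanishes only if all the $b_j$ are equal, which has probability at most $3e^{-\rho_0p}=3Q^{-2}$. Otherwise $\N\alpha'\le p^r$, so $\alpha'$ has at most $r$ prime factors and at most $p^2$ divisors in $\mathcal Q$. Therefore $\sum_{\fq\in\mathcal Q}\Pr\{\alpha'\in\fq\}\le p^2+6$. Summing (\ref{compare}) completes the proof.
\end{proof}

We now bound the contribution of each kind of prime to $\tau(\alpha)$.

(a) By (\ref{nonzero}), $\lambda\nmid\alpha$, and in particular $\alpha\ne0$, except with probability $O(p^{-\eps/2})$.

(b) We have $\sum_{\fp\in\mathcal P}(\N\fp)^{-2}\le r\sum_{i\ge1}(ip)^{-2}=O(1/p)$. By Lemma \ref{average}, no square of a member of $\mathcal P$ divides $\alpha$, except with probability $O(1/p)$.

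(c) Let $W$ be the number of members of $\mathcal P$ that divide $\alpha$, and let $M=\sum_{\fp\in\mathcal P}1/\N\fp$. By (\ref{mertens}), $M=O(\log p)$. By Lemma \ref{average}, $\E W=M+O(p^{-3})$ and $\E[W(W-1)]\le M^2+O(p^{-3})$. So the variance of $W$ is $O(\log p)$. By Chebyshev's inequality, $W\le M+\log p$ except with probability $O(1/\log p)$.

(d) Since $\N\alpha\le(Cp)^r$, the number of prime factors of $\alpha$ of norm above $Q$, counted with multiplicity, is at most $\log\N\alpha/\log Q=O(\frac ps\log p)$.

Hence, with probability $1-O(1/\log p)$, the element $\alpha$ has $O(\frac ps\log p)$ prime factors in all, and $\tau(\alpha)\le p^{O(p/s)}$.

\end{document}
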